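\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\ve{\varepsilon}
\def\ee{\mathrm e}
\def\dd{\,\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Bound states from small data]{Bound states from small data in the one dimensional screened Vlasov Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that arbitrarily small, smooth, compactly supported data for the attractive screened Vlasov-Poisson equation on $\R\times\R$ can produce solutions that never disperse: at all times, some interval of length one contains a fixed amount of mass. Such data are open and dense for Sobolev norms of any order. They also exist under Wei's smallness condition when the Gevrey index $2$ is replaced by any larger index.
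\end{abstract}
\maketitle

\section{Introduction}
We are concerned with the screened Vlasov-Poisson (Vlasov-Yukawa) equation for a distribution $f(x,v,t)\geq0$ on the line:
\begin{align}\label{VY}
\partial_tf+v\partial_xf-q\partial_x\phi\,\partial_vf=0,\qquad(1-\partial_x^2)\phi=\rho=\int_\R f\dd v.
\end{align}
The force is attractive for $q=-1$ and repulsive for $q=1$. In dimension $d\geq2$, small data of finite regularity disperse \cite{CHL,D,IRW}. For $d=1$, Iacobelli, Rossi and Widmayer \cite{IRW} pointed out a twofold loss of derivatives and obtained long time bounds for analytic data. Wei \cite{W} then proved that $\rho$ decays as in free transport, in particular $|\rho|\leq C/(t+1)$, if $f_0\in W^{4,1}$ is smooth and
\begin{align}\label{Gev}
\|(\partial_x+\partial_v)^{n+1}f_0\|_{L^1_{x,v}}\leq\delta(n!)^\nu,\quad\forall\ n\geq0,
\end{align}
with $\nu=2$, $\delta=10^{-4}$. This leaves the question of whether less regular small data still disperse, at some rate. We show that for the attractive force they generically do not.

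Let $\D$ be the set of nonnegative functions in $C_c^\infty(\R\times\R)$. Every $f_0\in\D$ gives a unique smooth solution for all $t\in\R$, since $|\partial_x\phi|\leq\|f_0\|_{L^1}$. We call $f_0\in\D$ \emph{binding} if
\begin{align*}
\inf_{t\geq0}\ \sup_{x\in\R}\int_x^{x+1}\rho(y,t)\dd y>0.
\end{align*}
In this case no $L^p$ norm of $\rho$ or $\phi$ tends to zero.

\begin{theorem}\label{thm1}
Let $q=-1$.

(i) For all $N\in\Z_+$ and $\delta>0$ there is a binding datum $f_0$, supported in $[-1,1]^2$, with $\|f_0\|_{C^N}\leq\delta$.

(ii) For all $\nu>2$ and $\delta>0$ there is a binding datum $f_0$ that satisfies \eqref{Gev} and $\|\partial^\alpha f_0\|_{L^\infty}\leq\delta(|\alpha|!)^\nu$ for all multi-indices $\alpha$.

(iii) The binding data form an open and dense subset of $\D$ for each of the norms $\sum_{|\alpha|\leq N}\|(1+|x|)^N\partial^\alpha f_0\|_{L^1}$, $N\geq2$. Moreover, for all $f_0\in\D$, $\nu>2$, $\delta>0$ there is $h\in\D$, obeying the bounds in (ii), such that $f_0+h$ is binding.
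\end{theorem}

A few comments are in order.
\begin{itemize}
\item By \cite{W} and (ii), $\nu=2$ is the exact threshold for \eqref{Gev} to imply any decay at all. Condition \eqref{Gev} does not restrict the mass, and our examples in (ii) have large mass, while those in (i) have small mass. We do not know whether the mass can be small for $\nu$ close to $2$.
\item In stellar dynamics, dispersion is usually ruled out by an energy condition \cite{CCSS,DSS}. No such condition applies here. If $M$ is the mass, the potential energy is at least $-M^2/4$, while $M^2\leq C\|\partial_v^2f_0\|_{L^1}\|(v-c)^2f_0\|_{L^1}$ for every $c$. So small data have positive energy in every Galilean frame, and the bound states are created by the evolution.
\item On the torus, small steady states prevent Landau damping in low regularity \cite{LZ}, and echoes cause growth in high regularity \cite{B,Lu}. Our solutions keep a concentration of fixed size for all time. We do not claim that it converges to a steady state.
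\item The sign matters: for $q=1$ no datum is binding (Remark \ref{rem1}).
\end{itemize}

From now on $q=-1$. A freely expanding gas has density and velocity dispersion of order $1/t$, so it becomes cold enough for the Jeans instability \cite{J}. A ripple $\cos(\eta v)$ has wave number $\eta/t$ and grows roughly like $\ee^{2\sqrt t}$ until $t\sim\eta$. The gain $\ee^{c\sqrt\eta}$ exceeds the Gevrey cost $\ee^{C\eta^{1/\nu}}$ when $\nu>2$. This describes only a finite time interval, after which we have no useful bounds on derivatives. The main difficulty is to show that the clumps which form never dissolve. We do this with two convexity formulas that require no such bounds.

Let $K(x)=\frac12\ee^{-|x|}$, so that $\phi=K*\rho$, and let $E=\partial_x\phi$. We label particles by their initial state and write $\mathrm dm$ for the initial distribution. The characteristics $(X(t),V(t))$ are functions of the label and satisfy $X''=E(X,t)$. The norm and inner product of $L^2(\mathrm dm)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For $t>0$ set
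\begin{align*}
u=V-\frac Xt,\qquad T=\frac12\|u\|^2,\qquad W=-\frac12\int\rho\phi\dd x,\qquad e=-t(T+W).
\end{align*}

\begin{proposition}\label{prop1}
Let $f$ be a solution with datum in $\D$ and mass $M>0$. The limit $B=B(f)=\lim_{t\to\infty}e(t)/t$ exists and is nonnegative. If $B>0$ then $\liminf_{t\to\infty}\|\phi(t)\|_{L^\infty}\geq2B/M$. If $B=0$ then $t^{-1}\int_1^t\|\phi(s)\|_{L^\infty}^2\dd s\to0$. For every $t>0$ there are at most countably many disjoint sets of labels $S_j$, with masses $\mu_j$, such that
\begin{align}
\label{var}&\min_{z\in\R}\int_{S_j}(X(t)-z)^2\dd m\leq\frac{t\mu_j^3}{12},\\
\label{crit}&B\geq\frac{e(t)}t-b\sqrt{2T(t)}-\frac{b^2}2-\frac{2M}{\sqrt t},\qquad b^2:=\frac1{12t}\sum_j\mu_j^3.
\end{align}
\end{proposition}

We call $B$ the binding energy. Since $\|\phi\|_{L^\infty}$ is comparable to $\sup_x\int_x^{x+1}\rho$, a nonzero datum is binding if and only if $B>0$. This property is invariant under time translations, Galilean boosts, and the scaling $f\mapsto\beta f(x,v/\beta,\beta t)$, $\beta>0$, all of which preserve \eqref{VY}.

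\begin{proposition}\label{prop2}
Let $f$ and $f_n$ have data $f_0\in\D\setminus\{0\}$ and $f_0+h_n\in\D$. Assume that $\|(1+x^2)h_n\|_{L^1}\to0$, or that $h_n(x,v)=h(x,v+n)$ with $h\in\D$. Then $\liminf_{n\to\infty}B(f_n)\geq B(f)$.
\end{proposition}

Fix two even Gevrey-2 functions $g,\chi\geq0$ as follows. The function $\chi\leq1$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. The function $g$ is supported in $[-10^{-7},10^{-7}]$, has integral $1$, and is the convolution of an even nonnegative function with itself. Then $\hat g(\xi)=\int g(x)\cos(\xi x)\dd x$ satisfies
\begin{align}\label{ghat}
0\leq\hat g\leq1,\qquad\hat g(\xi)\geq0.99\quad\text{for }|\xi|\leq10^6.
\end{align}

\begin{proposition}\label{prop3}
There is $\eta_0$ with the following property. If $\eta\geq\eta_0$, $\ee^{-\eta}\leq\ve\leq1/16$ and $R=\eta^{30}/\ve$, then for some $0<\sigma\leq\ee^{-\sqrt\eta/7}$ the solution with
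\begin{align}\label{data}
f(x,v,\ve)=g(x-\ve v)\chi(v/R)(1+\sigma\cos\eta v)
\end{align}
has $B(f)>0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $f$ be given by Proposition \ref{prop3}.

(i) Take $\ve=\exp(-\eta^{1/4})$, $\beta=1/(4R)$, $t_0=\ve/\beta=4\eta^{30}$, and $F(x,v,t)=\beta f(x,v/\beta,\beta t)$. Then $F(\cdot,\cdot,0)$ is binding. If $E_F$ is the field of $F$, the profile $\gamma(x,v,t)=F(x+tv,v,t)$ solves
\begin{align*}
&\partial_t\gamma+E_F(x+tv,t)(\partial_v-t\partial_x)\gamma=0,\\
&\gamma(x,v,t_0)=\beta g(x)\chi(4v)(1+\sigma\cos(\eta v/\beta)).
\end{align*}
As $\sigma(\eta/\beta)^N\to0$ when $\eta\to\infty$, we have $\|\gamma(t_0)\|_{C^N}\leq C_N\beta$. While $\gamma$ is supported in $[-1,1]^2$ we have $\|E_F\|_{C^N}\leq C_N\|\gamma\|_{C^N}$. So $\|\gamma\|_{C^N}$ changes at a rate at most $C_N(1+t)^{N+1}\|\gamma\|_{C^N}^2$, and the support moves with speed at most $C(1+t)\|\gamma\|_{C^0}$. Since $\beta t_0^{N+2}\to0$, a continuity argument from $t_0$ down to $0$ shows that $\gamma(0)=F(0)$ is supported in $[-1,1]^2$ and has $C^N$ norm at most $C_N\beta\to0$.

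(ii) The solution $\ve f(x,v/\ve,\ve(t+1))$ has the binding datum
\begin{align*}
f_0=\ve g(x-v)\chi(v/\eta^{30})(1+\sigma\cos(\eta v/\ve)).
\end{align*}
Let $2<\nu'<\nu$. We have $(\eta/\ve)^n\leq(n!)^{\nu'}\exp(\nu'(\eta/\ve)^{1/\nu'})$. For fixed $\ve$ we can take $\eta$ so large that $\eta^{30}\sigma\exp(\nu'(\eta/\ve)^{1/\nu'})\leq1$. The Leibniz formula then gives the bounds in (ii) with $C_\nu\ve$ in place of $\delta$. In \eqref{Gev} we also use that $\partial_x+\partial_v$ annihilates $g(x-v)$, so in the term without $\sigma$ a derivative falls on $\chi(v/\eta^{30})$ and compensates for the length of its support. Now choose $\ve\leq\delta/C_\nu$.

(iii) Openness follows from the first case of Proposition \ref{prop2}. Let $f_0\in\D$, and let $f_1$ be a binding datum from (i) or (ii). By the second case, $f_1(x,v)+f_0(x,v+n)$ is binding for large $n$. After a boost, so is $f_0(x,v)+f_1(x,v-n)$. The norms in question are invariant under translation in $v$.
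\end{proof}

Propositions \ref{prop1} and \ref{prop2} are proved in section 2. In section 3 we remove the cutoff $\chi$ from \eqref{data}. The solution is then periodic, and a second convexity formula shows that the linear stage of the instability already forces $e(t)$ to grow linearly for all later times. In section 4 we transfer this growth to $f$ up to the time $\eta^4$, at which \eqref{crit} gives $B>0$.

\section{Estimate of the binding energy}
Let $\tau=(\phi^2-E^2)/2$. From $\partial_xE=\phi-\rho$ and $(\phi\pm E)(x)=\int_0^\infty\ee^{-r}\rho(x\pm r)\dd r$ we get $|E|\leq\phi$, $|\partial_xE|\leq\|\rho\|_{L^\infty}$, and
\begin{align}\label{tau}
\begin{split}
&\tau(x)=\iint_{y<x<\tilde y}K(y-\tilde y)\rho(y)\rho(\tilde y)\dd y\dd\tilde y\geq0,\\
&\partial_x\tau=\rho E,\qquad-W=\frac12\int(\phi^2+E^2)\dd x.
\end{split}
\end{align}
Optimizing $\rho\leq2r\|f\|_{L^\infty}+r^{-2}\int(v-x/t)^2f\dd v$ in $r$ gives
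\begin{align}\label{interp}
\int\rho^3\dd x\leq C\|f\|_{L^\infty}^2T,\qquad|W|\leq\frac12\|\rho\|_{L^2}^2\leq C\|f\|_{L^\infty}\sqrt{MT}.
\end{align}
The next lemma is the cosmic energy equation of Layzer and Irvine (see \cite{La}), which is a form of the pseudo-conformal law \cite{IR}.

\begin{lemma}\label{lem1}
We have $t(T+W)'=-2T+\int\tau\dd x$ and $e'=T+\int E^2\dd x$. The same holds for the periodic solution of section 3, with integrals taken over one period.
\end{lemma}
\begin{proof}
As $u'=E(X)-u/t$, we have $T'=-2T/t+\langle u,E(X)\rangle$. Write $W=-\frac12\iint K(X-\tilde X)\dd m\dd\tilde m$, where the tilde refers to a second label. In the periodic case the first label runs over one period and the second over all labels. Using $V-\tilde V=u-\tilde u+(X-\tilde X)/t$, $zK'(z)=-|z|K(z)$, and symmetry, we find
\begin{align*}
W'=-\langle u,E(X)\rangle+\frac1{2t}\iint|X-\tilde X|K(X-\tilde X)\dd m\dd\tilde m.
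\end{align*}
By \eqref{tau} the last term is $t^{-1}\int\tau$. This gives the first identity, and then $e'=T-W-\int\tau=T+\int E^2$.
\end{proof}

\begin{remark}\label{rem1}
For $q=1$ the same computation gives $t(T+|W|)'=-2T-\int\tau$. So $T+|W|$ decreases and $T\to0$ along a sequence. By \eqref{interp}, $T+|W|\to0$, and therefore $\|\phi\|^2_{L^\infty}\leq|W|\to0$.
\end{remark}

\begin{lemma}\label{lem2}
Let $\rho\geq0$ be bounded and continuous, $\ell>0$, and $h''=1/\ell-\rho$. If the graph of $h$ lies above its tangent line at $x$, then
\begin{align*}
\tau(x)\leq\min\{\phi(x)/(2\ell),\,1/(2\ell^2)\}.
\end{align*}
\end{lemma}
\begin{proof}
Two integrations by parts give
\begin{align*}
\frac1\ell-(\phi\pm E)(x)=\int_0^\infty\ee^{-r}\big(h(x\pm r)-h(x)\mp rh'(x)\big)\dd r\geq0.
\end{align*}
Now use $2\tau=(\phi+E)(\phi-E)$ and $0\leq\min(\phi+E,\phi-E)\leq\phi$.
\end{proof}

Let $\mathcal S=\{S_j\}$ be an at most countable family of disjoint sets of labels with masses $\mu_j>0$. Let $P_{\mathcal S}$ be the orthogonal projection in $L^2(\mathrm dm)$ that replaces a function by its mean on each $S_j$ and leaves it unchanged elsewhere. Define
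\begin{align*}
G_{\mathcal S}(t)=\frac{\|P_{\mathcal S}X(t)\|^2}{2t}+\frac1{24}\sum_j\mu_j^3,\qquad G(t)=\sup_{\mathcal S}G_{\mathcal S}(t).
\end{align*}
The idea of maximizing over cluster decompositions is due to Graf \cite{G} in $N$-body scattering; see also \cite{De}. Here there is a continuum of particles, and the term $\sum\mu_j^3$ makes a set count as a cluster when its density exceeds $t^{-1/2}$.

\begin{lemma}\label{lem3}
For each $t>0$ the supremum is attained at a family $\mathcal S$ that satisfies \eqref{var} and $\langle P_{\mathcal S}X,E(X)\rangle\geq-M/\sqrt t$.
\end{lemma}
\begin{proof}
Let $\ell=\sqrt t$, let $h''=1/\ell-\rho$, and let $\bar h$ be the convex envelope of $h$. Since $h$ grows quadratically, the components $I_j=(a_j,b_j)$ of $\{h>\bar h\}$ are bounded. On $I_j$ the function $\bar h$ is affine, and $h-\bar h$ vanishes to first order at the endpoints. Hence
\begin{align}\label{cx}
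\int_{I_j}\Psi\,(1/\ell-\rho)\dd x=\int_{I_j}\Psi''(h-\bar h)\dd x\geq0\quad\text{for convex }\Psi.
\end{align}
In particular $\rho$ has mass $\mu_j=|I_j|/\ell$ on $I_j$, and its barycenter there is the midpoint $z_j$. Let $S_j=\{X(t)\in I_j\}$. Taking $\Psi=(x-z_j)^2$ gives \eqref{var}.

On the contact set $Z=\{h=\bar h\}$ the function $h$ lies above its tangent, so $\rho\leq1/\ell$ there. Let $\tilde\rho=\rho$ on $Z$ and $\tilde\rho=1/\ell$ elsewhere; this is a shadow of $\rho$ in the sense of \cite{BJ}. Then $\tilde\rho\leq1/\ell$ and $2tG_{\mathcal S}=\int y^2\tilde\rho\dd y$.

We claim that $2tG_{\mathcal S'}\leq\int y^2\tilde\rho\dd y$ for every family $\mathcal S'=\{S_j'\}$. By \eqref{cx}, $\int\Psi\rho\leq\int\Psi\tilde\rho$ for all convex $\Psi$. By Strassen's theorem \cite{S}, this implies that there are probability measures $\pi_x$ with barycenter $x$ such that $\int\pi_x\rho(x)\dd x=\tilde\rho$. The measure $\pi^j=\int_{S_j'}\pi_X\dd m$ has mass $\mu_j'$ and density at most $1/\ell$, and its barycenter $z_j'$ is the mean of $X$ on $S_j'$. Among such measures the uniform one has the smallest variance, so
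\begin{align*}
\int y^2\dd\pi^j\geq\mu_j'(z_j')^2+\ell^2(\mu_j')^3/12.
\end{align*}
For the remaining labels we use $\int y^2\dd\pi_X\geq X^2$. Summing proves the claim.

Finally, $P_{\mathcal S}X=\xi(X)$ with $\xi(x)=x-\sum_j(x-z_j)\mathbf 1_{I_j}(x)$. By \eqref{tau} and Lemma \ref{lem2}, which applies on $Z$,
\begin{align*}
-\langle P_{\mathcal S}X,E(X)\rangle&=-\int\xi\,\partial_x\tau\dd x=\int_Z\tau\dd x+\sum_j\frac{|I_j|}2\big(\tau(a_j)+\tau(b_j)\big)\\
&\leq\frac1{2\ell}\int\phi\dd x+\sum_j\frac{\ell\mu_j}{2\ell^2}\leq\frac M\ell.\qedhere
\end{align*}
\end{proof}

We shall use the following elementary fact twice. Suppose that a continuous function is touched from below at every point $t$ by a $C^2$ function $p$ with $p''(t)\geq0$. Then it is convex, and $p'(t)$ is a subgradient at $t$. (After adding a small multiple of $t^2$, the function minus a chord cannot have an interior maximum.)

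\begin{proof}[Proof of Proposition \ref{prop1}]
The functions $G_{\mathcal S}$ are locally Lipschitz uniformly in $\mathcal S$, so $G$ is continuous. Given $t$, take $\mathcal S$ from Lemma \ref{lem3} and write $P=P_{\mathcal S}$. Then $G_{\mathcal S}$ touches $G$ from below at $t$, and
\begin{align*}
G_{\mathcal S}'(t)&=\langle PX/t,V\rangle-\frac12\|PX/t\|^2,\\
G_{\mathcal S}''(t)&=\frac{\|Pu\|^2+\langle PX,E(X)\rangle}t\geq-Mt^{-3/2}.
\end{align*}
Thus $G-4M\sqrt t$ is convex, with subgradient $G_{\mathcal S}'(t)-2M/\sqrt t$. The energy $H=\frac12\|V\|^2+W$ is conserved. Hence, with
\begin{align*}
Q(t):=H-G'_{\mathcal S}(t)=W+\frac12\big\|u+(X-PX)/t\big\|^2,
\end{align*}
the function $Q(t)+2M/\sqrt t$ is nonincreasing. It is bounded below by $-M^2/4$, so it has a limit $-B$. By \eqref{var} we have $\|X-PX\|\leq tb$, and so
\begin{align*}
|Q(t)+e(t)/t|\leq b\sqrt{2T}+b^2/2.
\end{align*}
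This gives \eqref{crit}. Since $e$ is increasing and $e(1)\geq-T(1)$,
\begin{align}\label{Tb}
T(t)=-e(t)/t-W\leq T(1)+M^2/4\quad(t\geq1),\qquad b^2\leq M^3/(12t).
\end{align}
Therefore $e(t)/t\to B$, and $B\geq0$.

We have $M\|\phi\|_{L^\infty}/2\geq-W\geq e/t$, which gives the statement for $B>0$. If $B=0$, then $t^{-1}\int_1^tT\leq(e(t)-e(1))/t\to0$. So the time average of $\|\phi\|_{L^\infty}^2\leq-W=T+e/t$ tends to zero.
\end{proof}

\begin{lemma}\label{lem4}
Let $f,f^\sharp$ be two solutions with initial distributions $m,m^\sharp$, and let $\Omega$ be a set of labels. At any time and any point $x$,
\begin{align*}
|E-E^\sharp|(x)\leq{}&4\|\rho^\sharp\|_{L^\infty}\sup_\Omega|X-X^\sharp|\\
&+\int K(x-X)\dd|m-\mathbf 1_\Omega m^\sharp|+\int_{\Omega^c}K(x-X^\sharp)\dd m^\sharp.
\end{align*}
\end{lemma}
\begin{proof}
We have $E(x)=\int K'(x-X)\dd m$ and $|K'|=K$. So it suffices to bound $\int_\Omega|K'(x-X)-K'(x-X^\sharp)|\dd m^\sharp$. Let $d=\sup_\Omega|X-X^\sharp|$. The integrand is at most the mass which the measure $|K''|$ gives to $[x-X^\sharp-d,x-X^\sharp+d]$. This measure has total mass $2$, so Fubini's theorem gives the bound $4d\|\rho^\sharp\|_{L^\infty}$.
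\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
The masses $M_n$ are bounded, and $|E_n|\leq M_n/2$. As $(tV-X)'=tE(X)$, the numbers $T_n(1)$ are bounded too. By \eqref{crit}, \eqref{Tb} and Lemma \ref{lem1}, for $t\geq1$,
\begin{align}\label{lsc}
B(f_n)\geq\frac1t\int_1^t\Big(T_n+\int E_n^2\dd x\Big)\dd s-\frac C{\sqrt t},
\end{align}
with $C$ independent of $n$ and $t$.

Fix $t$ and apply Lemma \ref{lem4} to $f_n$ and $f^\sharp=f$, with $\Omega=\operatorname{supp}f_0$. The last term vanishes. The middle term is bounded, and for each time $s>0$ it tends to zero locally uniformly in $x$. In the first case it is at most $\|h_n\|_{L^1}$. In the second case we use that $X_n(s)\leq-ns+C(1+s^2)$ on the support of $h_n$. By Gronwall's inequality, $(X_n,V_n)\to(X,V)$ uniformly on $\Omega\times[0,t]$, and $E_n\to E$ pointwise for $0<s\leq t$. Fatou's lemma in \eqref{lsc} gives
\begin{align*}
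\liminf_{n\to\infty}B(f_n)\geq(e(t)-e(1))/t-C/\sqrt t.
\end{align*}
Now let $t\to\infty$.
\end{proof}

\section{Estimate of the periodic solution}
In sections 3 and 4, $\eta$ is large, and the constants $C,c>0$ depend only on $g$ and $\chi$. In this section $f$ denotes the solution with
\begin{align*}
f(x,v,\ve)=g(x-\ve v)(1+\sigma\cos\eta v),\qquad0<\sigma\leq1.
\end{align*}
We use labels $(x_0,v_0)$ such that $X(\ve)=x_0+\ve v_0$ and $V(\ve)=v_0$. Thus $\mathrm dm=g(x_0)(1+\sigma\cos\eta v_0)\dd x_0\dd v_0$. Let
\begin{align*}
\omega=2\pi/\eta,\qquad\lambda=\omega t,\qquad k=k(t)=\eta/t.
\end{align*}
The solution is invariant under $(x,v)\mapsto(x+\lambda,v+\omega)$. So $\rho$ has period $\lambda$, mass $\omega$ per period, and mean $1/t$. Integrals in $x$ and in the labels, including those in $T$, $W$ and $e$, are taken over one period unless we say otherwise.

Since $E$ has mean zero, $\partial_xE=\phi-\rho$, and $tu=-x_0+\int_\ve^tsE(X,s)\dd s$, we have
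\begin{align}\label{per}
|E|\leq\omega,\quad|\phi-1/t|\leq\lambda^2/t,\quad|tu|\leq1+t^2,\quad t\rho\leq C(1+t^2).
\end{align}
These bounds control $\partial_xE$ on bounded time intervals, so the usual iteration scheme gives a smooth solution for all $t\geq\ve$. Define
\begin{align*}
\Theta(x,t)=\int\operatorname{dist}(X-x-\lambda/2,\lambda\Z)^2\dd m.
\end{align*}
This function of $x$ is periodic, has mean $\omega\lambda^2/12$, and satisfies
\begin{align}\label{Theta}
\partial_x^2\Theta=2\omega-2\lambda\rho=2\lambda(1/t-\rho).
\end{align}
Put
\begin{align*}
J(t)=\frac1{2t}\Big(\frac{\omega\lambda^2}{12}-\min_x\Theta\Big)\in\Big[0,\frac{\omega^3t}{24}\Big],\qquad D(t)=\frac{e(t)-\omega/2}t.
\end{align*}

\begin{lemma}\label{lem5}
The function $\Gamma(t)=J(t)+\int_\ve^tD(s)\dd s$ is convex.
\end{lemma}
\begin{proof}
Fix $t$. Let $x_1$ be a minimum point of $\Theta(\cdot,t)$ and $z=x_1+\lambda/2$. Choose $\Omega=\{x_1\leq X(t)<x_1+\lambda\}$ as the period of labels. The function
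\begin{align*}
j(s)=-\frac1{2s}\int_\Omega\big(X(s)-sz/t\big)^2\dd m
\end{align*}
touches $J(s)-\omega^3s/24$ from below at $s=t$. By \eqref{tau},
\begin{align*}
j''(t)=-\frac{2T}t-\frac1t\int_{x_1}^{x_1+\lambda}(x-z)\partial_x\tau\dd x=-\frac{2T}t+\frac1t\int\tau\dd x-\omega\tau(x_1).
\end{align*}
By Lemma \ref{lem1}, $D'=(2T-\int\tau)/t+\omega/(2t^2)$. Hence
\begin{align*}
j''(t)+D'(t)=\omega\big(1/(2t^2)-\tau(x_1)\big).
\end{align*}
This is nonnegative by \eqref{Theta} and Lemma \ref{lem2}, with $h=\Theta/(2\lambda)$ and $\ell=t$.
\end{proof}

We now turn to the instability. Let $t_*=\eta/100$ and $t_a=10^{-6}\eta$, so that $k\geq100$ for $t\leq t_*$ and $k\leq10^6$ for $t\geq t_a$. Let
\begin{align*}
\kappa(t,s)=\Big(1-\frac st\Big)\frac{k(s)^2}{1+k(s)^2}.
\end{align*}
Define $\psi$ and $A$ by
\begin{align}
\label{psi}&\psi(t)=\frac\sigma2\hat g(k(t))+\int_\ve^t\kappa(t,s)\hat g\big(k(s)-k(t)\big)\psi(s)\dd s,\\
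\notag&A(t)=\frac\sigma2+\int_\ve^t\kappa(t,s)\psi(s)\dd s.
\end{align}
By \eqref{ghat}, $0\leq\psi\leq A$, and $A$ is increasing. Since $(t\ee^{\beta\sqrt t})''\geq\frac14\beta^2\ee^{\beta\sqrt t}$ for $\beta>0$,
\begin{align}\label{exp}
\int_0^t\Big(1-\frac st\Big)\ee^{\beta\sqrt s}\dd s\leq\frac4{\beta^2}\big(\ee^{\beta\sqrt t}-1\big).
\end{align}
Let $\delta_0\in(0,1/10)$ be a small constant, to be fixed in Lemma \ref{lem7}. As $A$ is proportional to $\sigma$, we can \emph{choose $\sigma$ so that $A(t_*)=\delta_0$}. Set
\begin{align*}
a(t)=\delta_0\ee^{-\frac32(\sqrt{t_*}-\sqrt t)}.
\end{align*}

\begin{lemma}\label{lem6}
We have $\psi(t_*)\geq\delta_0/2$ and $A\leq2a$ on $[\ve,t_*]$. In particular $\sigma=2A(\ve)\leq\ee^{-\sqrt\eta/7}$.
\end{lemma}
\begin{proof}
By \eqref{exp} with $\beta=2$ and comparison, $A(t)\leq\frac\sigma2\ee^{2\sqrt t}$. For $t_a\leq t\leq t_*$ let
\begin{align*}
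A_1(t)=\frac\sigma2+\int_{t_a}^t\kappa(t,s)\psi(s)\dd s.
\end{align*}
By \eqref{ghat} and \eqref{psi}, $\psi\geq0.99A_1$. Thus $y=tA_1$ satisfies $y,y'>0$ and $y''=\frac{k^2}{1+k^2}\psi\geq0.98y/t$. For $p=y'/y$ we get $p'\geq0.98/t-p^2$, so $p'\geq0.17/t$ whenever $p\leq0.9/\sqrt t$. For large $\eta$ this forces $p\geq0.9/\sqrt t$ on $[2t_a,t_*]$. Hence $A_1'/A_1\geq0.8/\sqrt t$ there, that is,
\begin{align}\label{A1}
A_1(s)\leq A_1(t)\ee^{-1.6(\sqrt t-\sqrt s)},\qquad2t_a\leq s\leq t\leq t_*.
\end{align}
For $t\geq16t_a$ this gives $A_1(t)\geq\frac\sigma2\ee^{4\sqrt{t_a}}$, whereas $0\leq A-A_1\leq\frac\sigma2t_a\ee^{2\sqrt{t_a}}$. So $A\leq\frac32A_1$ on $[16t_a,t_*]$. It follows that $\psi(t_*)\geq\delta_0/2$, and by \eqref{A1} that $A\leq2a$ on $[16t_a,t_*]$. For $t\leq16t_a$ we use $\sqrt{16t_a}=0.04\sqrt{t_*}$ to get
\begin{align*}
A(t)\leq A(16t_a)\leq\tfrac32\delta_0\ee^{-1.6\cdot0.96\sqrt{t_*}}\leq2a(t).
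\end{align*}
The bound on $\sigma$ follows from $\frac32\sqrt{t_*}=0.15\sqrt\eta$.
\end{proof}

To pass to the nonlinear equation we use an approximate solution, as in \cite{Gr}, and a one dimensional form of Loeper's estimate \cite{Lo}. Write $\|F\|_*^2=\omega^{-1}\int F^2\dd m$ and $X^0=x_0+tv_0$.

\begin{lemma}\label{lem7}
If $\delta_0$ is small enough, then $k\|X-X^0\|_*\leq Ca(t)$ on $[\ve,t_*]$, and
\begin{align*}
\Big|\frac1\omega\int\ee^{-ik(t_*)X(t_*)}\dd m\Big|\geq\frac{\delta_0}4,\qquad T(t_a)\leq\frac\omega{t_a^2}.
\end{align*}
\end{lemma}
\begin{proof}
The constants in this proof do not depend on $\delta_0$. The density $\rho^L=(1+2\psi\cos kx)/t$ has the field
\begin{align*}
E^L=-\frac{2k\psi}{t(1+k^2)}\sin kx.
\end{align*}
Let $X^1=X^0+\int_\ve^t(t-s)E^L(X^0(s),s)\dd s$. With $\theta=\eta v_0$ we have $kX^1=\theta+kx_0+\zeta$, where
\begin{align*}
\zeta=-2\int_\ve^t\kappa(t,s)\psi(s)\sin(\theta+k(s)x_0)\dd s,\qquad|\zeta|,\ |\partial_\theta\zeta|,\ |\partial_\theta^2\zeta|\leq2A.
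\end{align*}
Let $\rho^1$ be the density of the image of $m$ under $X^1$, with potential $\phi^1$ and field $E^1$. For fixed $x_0$, the equation $X^1=x$ has a unique solution $\theta=kx-kx_0+O(A)$. Using $\sigma\leq2A$, the evenness of $g$, and \eqref{psi}, we obtain
\begin{align}\label{rho1}
t\rho^1(x)=\int g(x_0)\frac{1+\sigma\cos\theta}{1+\partial_\theta\zeta}\dd x_0=1+2\psi\cos kx+O(A^2).
\end{align}
So $\partial_x(E^1-E^L)=O(A^2/t)$. As $E^1-E^L$ has mean zero and period $2\pi t/\eta$, it is $O(A^2/\eta)$. Also $|\partial_xE^L|\leq2A/t$ and $|X^1-X^0|\leq2At/\eta$. Therefore
\begin{align}\label{res}
|(X^1)''-E^1(X^1)|\leq CA^2/\eta,\qquad|\partial_xE^1|\leq CA/t.
\end{align}

Let $r=X-X^1$ and $F=E-E^1$. We claim that
\begin{align}\label{Loe}
\|F(X)\|_*\leq1.2\,\|r\|_*/t.
\end{align}
For small $\delta_0$ we have $\rho^1\leq1.1/t$. The second bound in \eqref{per} also holds for $\phi^1$, and $\lambda\leq2\pi/100$, so $|\phi-\phi^1|\leq0.1/t$. Since $\rho=\rho^1+\phi-\phi^1-\partial_xF$ and $\int F^2\partial_xF\dd x=0$,
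\begin{align*}
\int\rho F^2\dd x=\int(\rho^1+\phi-\phi^1)F^2\dd x\leq\frac{1.2}t\int F^2\dd x.
\end{align*}
Let $n(x)=\int(\mathbf 1_{X<x}-\mathbf 1_{X^1<x})\dd m$, the integral being over all labels. Then $\partial_xn=\rho-\rho^1$ and $F=K''*n$. The multiplier of $K''$ has modulus at most $1$, so $\int F^2\leq\int n^2$. If $n(x)>0$, the labels with $X<x\leq X^1$ have mass at least $n(x)$. As $\rho^1\leq1.1/t$, it follows that
\begin{align*}
\int_{X<x\leq X^1}|X^1-x|\dd m\geq\frac{t\,n(x)^2}{2.2}.
\end{align*}
A symmetric bound holds if $n(x)<0$. Integrating over one period in $x$ gives $\int n^2\dd x\leq\frac{1.1}t\int r^2\dd m$. This proves \eqref{Loe}.

By \eqref{res}, \eqref{Loe} and Lemma \ref{lem6}, for small $\delta_0$,
\begin{align}\label{r}
\|r''\|_*\leq2\|r\|_*/t+Ca^2/\eta,\qquad r(\ve)=r'(\ve)=0.
\end{align}
Thus $z=k\|r\|_*$ satisfies $z(t)\leq\int_\ve^t(1-s/t)(2z(s)+Ca(s)^2)\dd s$. By \eqref{exp} with $\beta=3$, we have $\sup(z/a^2)\leq\frac89\sup(z/a^2)+C$ on $[\ve,t_*]$. So $z\leq Ca^2$, and the first assertion follows. By \eqref{rho1}, at time $t_*$ we have $\omega^{-1}\int\ee^{-ikX}\dd m=\psi(t_*)+O(\delta_0^2)$. This gives the second assertion once $\delta_0$ is fixed small. Finally, $|E^L|\leq2A/\eta$ and \eqref{r} give $\|X''\|_*\leq Ca/\eta$. Hence $\|t_au(t_a)\|_*\leq10^{-7}+Ct_a^2a(t_a)/\eta\leq1$.
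\end{proof}

\begin{lemma}\label{lem8}
With this choice of $\sigma$ we have $\int_{t_*}^{\eta^4}\big(T+\int E^2\dd x\big)\dd t\geq c\,\omega\eta^{5/2}$.
\end{lemma}
\begin{proof}
By \eqref{tau} and the Cauchy-Schwarz inequality, $-W\geq\omega/(2t)$. As $e$ is increasing, Lemma \ref{lem7} gives
\begin{align}\label{D}
D(t)\geq-t_aT(t_a)/t\geq-C\omega^3,\qquad t\geq t_a.
\end{align}
By \eqref{Theta}, the first Fourier coefficient of $\Theta$ has modulus $2k^{-2}|\int\ee^{-ikX}\dd m|$. This modulus is at most the mean of $\Theta-\min\Theta$, which is $2tJ$. So Lemma \ref{lem7} gives
\begin{align*}
J(t_*)\geq\delta_0\omega^3t_*/(16\pi^2).
\end{align*}
On the other hand, $\Theta$ becomes the constant $\omega\lambda^2/12$ if we replace $X$ by $X^0$ and $\sigma$ by $0$. The function $\operatorname{dist}(\cdot,\lambda\Z)^2$ is $\lambda$-Lipschitz and bounded by $\lambda^2$, and $\sigma\leq4a(t)$. Hence, by Lemma \ref{lem7},
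\begin{align*}
J(t)\leq\frac1{2t}\big(\omega\lambda\|X-X^0\|_*+\sigma\omega\lambda^2\big)\leq C\omega^3t\,a(t),\qquad t\leq t_*.
\end{align*}
Define $t_b$ by $\sqrt{t_b}=\sqrt{t_*}-C_0$, where the constant $C_0$ is so large that $J(t_b)\leq J(t_*)/2$. Then $t_*-t_b\leq2C_0\sqrt{t_*}$, and by \eqref{D},
\begin{align*}
\frac{\Gamma(t_*)-\Gamma(t_b)}{t_*-t_b}\geq c\,\omega^3\sqrt\eta-C\omega^3\geq\frac c2\,\omega^3\sqrt\eta.
\end{align*}
By Lemma \ref{lem5}, all later slopes of $\Gamma$ are at least as large. Since $0\leq J\leq\omega^3t/24$ and $e$ is increasing, we get for $t\geq2t_*$
\begin{align*}
\big(e(t)-\omega/2\big)\ln2\geq\int_{t/2}^tD\dd s\geq\Gamma(t)-\Gamma(t/2)-\frac{\omega^3t}{24}\geq c'\omega^3\sqrt\eta\,t.
\end{align*}
Thus $e(\eta^4)\geq c\,\omega\eta^{5/2}$. By \eqref{per}, $e(t_*)\leq-t_*W(t_*)\leq\omega$. Now use Lemma \ref{lem1}.
\end{proof}

\section{Estimate of the localized solution}
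Let $\sigma$ be as in section 3. We now write $f^\sharp$ for the periodic solution and $f$ for the solution with datum \eqref{data}, using the same labels $(x_0,v_0)$, $|x_0|\leq10^{-7}$. Note that $M\leq8R$ and $f\leq C$. Put
\begin{align*}
t_0=1/16,\qquad t_1=\eta^4,\qquad\Delta=\eta^{15}/\ve.
\end{align*}

\begin{lemma}\label{lem9}
We have $\rho(\cdot,t_0)\leq4/t_0$, and $T(t)\leq CR$ for $t\geq t_0$. For $\ve\leq t\leq t_1$ and all labels,
\begin{align}\label{disp}
|X/t-v_0|\leq\Delta,\qquad|X^\sharp/t-v_0|\leq\Delta.
\end{align}
\end{lemma}
\begin{proof}
The function $y=\partial_{v_0}X$ solves $y''=\partial_xE(X,t)y$ with $y(\ve)=\ve$, $y'(\ve)=1$. Suppose that $\rho\leq8/s$ and $|y|\leq2s$ for $s\in[\ve,t]$, where $t\leq t_0$. Then $|y(t)-t|\leq8t^2\leq t/2$. Changing variables from $v_0$ to $X$ for each $x_0$ gives $\rho\leq2/\inf y\leq4/t$. By continuity, $\rho\leq4/t$ on $[\ve,t_0]$. Hence $|E|\leq4/t$ and $|tu|\leq10^{-7}+4t\leq1$ there, so $T(t_0)\leq CR$.

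For $t\geq t_0$, the monotonicity of $e$ and \eqref{interp} give
\begin{align*}
T\leq T(t_0)+|W|\leq CR+C\sqrt{RT}.
\end{align*}
Thus $T\leq CR$ and $|E|\leq C\|\rho\|_{L^3}\leq CR^{1/3}$. Finally,
\begin{align*}
|X/t-v_0|\leq\frac{|x_0|}\ve+\int_\ve^{t_1}\|E\|_{L^\infty}\dd s\leq\frac1\ve+4\ln\frac1\ve+C\eta^4R^{1/3}\leq\Delta.
\end{align*}
For $X^\sharp$ we use $|E^\sharp|\leq\omega$ instead.
\end{proof}

\begin{lemma}\label{lem10}
We have $e(t_1)\geq cR\eta^{5/2}$.
\end{lemma}
\begin{proof}
Let $\ve\leq t\leq t_1$, and define
\begin{align*}
\Omega_j=\{|v_0|\leq R-3j\Delta\},\qquad d_j(t)=t^{-1}\sup_{\Omega_j}|X-X^\sharp|.
\end{align*}
On $\Omega_j$ we have $m=m^\sharp$, and $d_0\leq2\Delta$. If $|x/t|\leq R-(3j+2)\Delta$, then every label outside $\Omega_j$ has $|v_0-x/t|\geq2\Delta$. By \eqref{disp}, both $|X-x|$ and $|X^\sharp-x|$ are then at least $\ve(|v_0-x/t|-\Delta)$. So each of the last two terms in Lemma \ref{lem4} is at most
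\begin{align*}
2\int_\Delta^\infty\ee^{-\ve r}\dd r=2\ve^{-1}\ee^{-\eta^{15}}\leq\ee^{-\eta^{14}}.
\end{align*}
By \eqref{per}, $t\|\rho^\sharp\|_{L^\infty}\leq C\eta^8$. Hence
\begin{align}\label{EE}
|E-E^\sharp|(x,t)\leq C\eta^8d_j(t)+2\ee^{-\eta^{14}}\quad\text{for }|x/t|\leq R-(3j+2)\Delta.
\end{align}
This applies to $x=X(t)$ for labels in $\Omega_{j+1}$. For these labels we also have $|E^\sharp(X)-E^\sharp(X^\sharp)|\leq C\eta^8d_j$. Therefore
\begin{align*}
d_{j+1}(t)\leq\int_\ve^t\big(C\eta^8d_j(s)+2\ee^{-\eta^{14}}\big)\dd s.
\end{align*}
Iterating $n=\lfloor\eta^{14}\rfloor$ times gives
\begin{align*}
d_n\leq2\Delta\frac{(C\eta^{12})^n}{n!}+2\eta^4\ee^{-\eta^{14}}\ee^{C\eta^{12}}\leq\ee^{-\eta^{13}}.
\end{align*}
Note that $(3n+3)\Delta\leq R/4$. By \eqref{EE} and $(tu)'=tE(X)$, we conclude that
\begin{align*}
|E-E^\sharp|\leq\ee^{-\eta^{12}}\ \text{ for }|x|\leq tR/2,\qquad|u-u^\sharp|\leq\eta^4\ee^{-\eta^{12}}\ \text{ for }|v_0|\leq R/2.
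\end{align*}
Each of these two regions contains $\lfloor R/\omega\rfloor$ periods. For $t\in[t_*,t_1]$, \eqref{per} gives $|E^\sharp|\leq1$ and $|u^\sharp|\leq2\eta^4$. By Lemma \ref{lem8},
\begin{align*}
\int_{t_*}^{t_1}\Big(T+\int_\R E^2\dd x\Big)\dd t\geq\lfloor R/\omega\rfloor\,c\,\omega\eta^{5/2}-R.
\end{align*}
The result follows from Lemma \ref{lem1} and $e(t_*)\geq e(t_0)\geq-t_0T(t_0)\geq-CR$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
We apply Proposition \ref{prop1} at time $t_1$. Let $Y_i=X(t_i)/t_i$ for $i=0,1$. By Lemma \ref{lem9}, the image of $m$ under $Y_0$ has density at most $4$, and
\begin{align*}
\|Y_1-Y_0\|\leq\int_{t_0}^{t_1}\sqrt{2T}\,\frac{\mathrm dt}t\leq C\sqrt R\ln\eta.
\end{align*}
The density bound shows that in $L^2(S_j,\mathrm dm)$ the distance from $Y_0$ to the constants is at least $\frac14(\mu_j^3/12)^{1/2}$. By \eqref{var}, the distance from $Y_1$ to the constants is at most $t_1^{-1/2}(\mu_j^3/12)^{1/2}$. Hence $\mu_j^3\leq C\int_{S_j}(Y_1-Y_0)^2\dd m$. Summing over $j$ gives
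\begin{align*}
b\leq Ct_1^{-1/2}\|Y_1-Y_0\|\leq C\sqrt R\,\eta^{-2}\ln\eta.
\end{align*}
By \eqref{crit} and Lemmas \ref{lem9} and \ref{lem10},
\begin{align*}
B(f)\geq cR\eta^{-3/2}-CR\eta^{-2}\ln\eta,
\end{align*}
which is positive for large $\eta$. The bound on $\sigma$ was proved in Lemma \ref{lem6}.
\end{proof}

\end{document}
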